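\documentclass[leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Why can one so seldom factor the classical adjoint\\
of a generic matrix?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=(x_{ij})$ be the generic $n\times n$ matrix over an integral
domain $k$. Bergman proved, for $\mathrm{char}\;k=0$, that if
$\adj(X)$ is a product of two noninvertible $n\times n$ matrices over
$k[x_{ij}]$, then $n$ is even and one of the factors has determinant
$\det(X)$, up to a unit. His proof rests on a topological theorem of
Glover, Homer and Stong. We give a short direct proof, from the
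Grothendieck ring of projective space and a computation with
polynomials modulo $2$ and $3$.

The characteristic of $k$ plays no part in the argument, which
therefore also settles the case that Bergman left open.
\end{abstract}

\section{Introduction.}\label{intro}

The classical adjoint of an $n\times n$ matrix $A$ satisfies
$A\adj(A)=\det(A)\,I$, where $I$ is the identity matrix. Can the factor
$\adj(A)$ be split further, by a formula valid for all $A$?

Following Bergman \cite{B}, we fix an integral domain $k$, let
$X=(x_{ij})$ be an $n\times n$ matrix of independent indeterminates,
and consider factorizations
\begin{equation}\label{YZ}
\adj(X)\;=\;YZ
\end{equation}
into $n\times n$ matrices over $k[x_{ij}]$. We write $Y(A)$ and $Z(A)$
for the results of substituting a matrix $A$ for $X$.

Recall that $\det(\adj(X))=\det(X)^{n-1}$, and that $\det(X)$ is
irreducible over every field. So unique factorization over the field of
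fractions of $k$ gives
\begin{equation}\label{dets}
\det(Y)=c\,\det(X)^d,\qquad \det(Z)=c^{-1}\det(X)^e,\qquad d+e=n-1,
\end{equation}
for some integers $d,e\geq0$ and some scalar $c\neq0$. Putting $X=I$
shows that $c$ and $c^{-1}$ both lie in $k$. Hence $Y$ and $Z$ are both
noninvertible precisely when $d,e>0$.

The main result of \cite{B} is that in characteristic $0$ this can
happen only if $n$ is even and $d=1$ or $e=1$. Buchweitz and Leuschke
\cite{BL} showed that these exceptional factorizations exist for all
even $n\geq4$, and that for $n=3$ the result holds over any unique
factorization domain. Whether it holds for all $n$ in positive
characteristic is asked in \cite{B}; we know of no earlier answer.

Bergman's proof passes to $k=\mathbb C$, builds morphisms into
Grassmannians, and uses a Hermitian form to turn these into a subbundle
of the tangent bundle of complex projective space. The hard part is then
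supplied by the theorem of Glover, Homer and Stong \cite{GHS} on such
subbundles, or by the later treatment of De~Concini and Reichstein
\cite{CR}. In proving Theorem~\ref{main} below we keep Bergman's opening
idea, a count of nullities at idempotent matrices, and replace the rest,
the quoted theorem included, by two short lemmas. No topology or
cohomology is needed. The one outside ingredient is the standard
description~(\ref{K}) of a Grothendieck ring.

Equations (\ref{YZ}) and (\ref{dets}) survive any enlargement of $k$, so
in \S\S\ref{null}--\ref{poly} we take $k$ to be an algebraically closed
field.

\section{Nullities and bundles.}\label{null}

\begin{lemma}\label{rk}
Assume \textnormal{(\ref{YZ})} and \textnormal{(\ref{dets})}, and let
$\pi$ be an idempotent $n\times n$ matrix of rank $1$ over $k$. Then
$\ker Z(I-\pi)$ is an $e$-dimensional subspace of $\ker\pi$.
\end{lemma}
\begin{proof}
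If $M(t)$ is a square matrix over $k[t]$ and $M(0)$ has nullity $r$,
then $t^r$ divides $\det M(t)$, since column operations over $k$ will
make $r$ columns divisible by $t$.

Let $A=I-\pi$. Diagonalizing $\pi$, we see that $\det(A+t\pi)=t$ and
$\adj(A)=\pi$. By~(\ref{dets}), the matrices $Y(A+t\pi)$ and
$Z(A+t\pi)$ have determinants $c\,t^d$ and $c^{-1}t^e$, so $Y(A)$ and
$Z(A)$ have nullities at most $d$ and $e$. But their product $\pi$ has
nullity $n-1=d+e$, so both bounds are attained. The inclusion of kernels
follows from $Y(A)Z(A)=\pi$.
\end{proof}

We now let $\pi$ vary. Let $J$ be the variety of pairs $(\ell,H)$
consisting of a line and a hyperplane with $k^n=\ell\oplus H$, an open
subset of $\PP^{n-1}\times(\PP^{n-1})^*$. The projection $\pi$ onto
$\ell$ along $H$ is a matrix of regular functions on $J$. Let $K(J)$ be
the Grothendieck ring of algebraic vector bundles on $J$, and let
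$L\in K(J)$ be the class of the line bundle with fiber $\ell$.

\begin{corollary}\label{EF}
Assume \textnormal{(\ref{YZ})} and \textnormal{(\ref{dets})}. Then there
are vector bundles $E$ and $F$ on $J$, of ranks $d$ and $e$, such that
$[E]+[F]+L=n$ in $K(J)$.
\end{corollary}
\begin{proof}
By the lemma, $Z(I-\pi)$ has constant rank on $J$, and its kernel $F$ is
a subbundle of rank $e$ of $\ker\pi$. Put $E=(\ker\pi)/F$, and note that
$\ker\pi\oplus\operatorname{im}\pi$ is trivial of rank $n$.
\end{proof}

\section{From bundles to polynomials.}\label{poly}

We recall two standard facts. First,
$K(\PP^{n-1})=\ZZ[L]/((L-1)^n)$, where $L$ is the class of the
tautological line bundle \cite[Ch.~II, \S8]{W}. Second, pullback along a
Zariski-locally trivial bundle of affine spaces over a smooth variety is
an isomorphism of Grothendieck rings
\cite[\S7, Proposition~4.1]{Q}. The map $(\ell,H)\mapsto\ell$ makes $J$
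such a bundle over $\PP^{n-1}$, so
\begin{equation}\label{K}
K(J)\;=\;\ZZ[L]/((L-1)^n).
\end{equation}
In particular, every element of $K(J)$ is a finite sum $\sum_j m_jL^j$
with $m_j\in\ZZ$.

(One can also get~(\ref{K}) without \cite{Q}. The ring of
$\PP^{n-1}\times(\PP^{n-1})^*$ is $\ZZ[L,M]/((L-1)^n,(M-1)^n)$, where
$L$ and $M$ are the two tautological classes. The complement of $J$ is
the divisor $D$ where $\ell\subseteq H$. This is a projective bundle
over $\PP^{n-1}$, so its ring is generated by the restrictions of $L$
and $M$. Hence removing $D$ factors out the ideal generated by
$[\mathcal O_D]=1-LM$.)

\begin{lemma}\label{deg}
Let $V$ be a vector bundle of rank $r$ on $J$, with
$[V]=\sum_j m_jL^j$. Then in the power series
$\prod_j(1-jh)^{m_j}\in\ZZ[[h]]$, the coefficient of $h^i$ is zero for
$r<i<n$.
\end{lemma}
\begin{proof}
Put
$$\gamma(V)\;=\;\sum_{i=0}^r\,[{\textstyle\bigwedge^i}V]\,
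(-t)^i(1+t)^{r-i}\;\in\;K(J)[t].$$
This polynomial has constant term $1$ and degree at most $r$. For a line
bundle it is $1+(1-[V])\,t$. If $0\to V'\to V\to V''\to0$ is exact, then
$[\bigwedge^iV]=\sum_{a+b=i}[\bigwedge^aV'][\bigwedge^bV'']$, so
$\gamma(V)=\gamma(V')\gamma(V'')$. Thus $\gamma$ induces a homomorphism
from the additive group of $K(J)$ to the units of $K(J)[[t]]$. Writing
$L=1+u$, so that $K(J)=\ZZ[u]/(u^n)$, we get
$$\gamma(V)\;=\;\prod_j\bigl(1+(1-(1+u)^j)\,t\bigr)^{m_j}.$$

The expression raised to the power $m_j$ is $1-jut$ plus a multiple of
$u^2t$. So when the product is expanded in $\ZZ[[u,t]]$, all its terms
$u^at^b$ have $a\geq b$, and those with $a=b$ add up to
$\prod_j(1-jut)^{m_j}$. For $i>r$ the coefficient of $t^i$ vanishes
modulo $u^n$. If also $i<n$, the coefficient of $u^it^i$ is therefore
zero.
\end{proof}

\section{Two primes do the combing.}\label{primes}

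Applied to $E$ and $F$, Lemma~\ref{deg} will give a factorization of
$1+h+\dots+h^{n-1}$ over $\ZZ$, with factors of degrees $d$ and $e$. For
$n=3$, where \cite{B} appeals to the hairy sphere, that is already
absurd if $d,e>0$. For composite $n$ there may be many factorizations,
and we must use the special form of the series in Lemma~\ref{deg}.

\begin{lemma}\label{arith}
Let $P\in\ZZ[h]$ be a divisor of $1+h+\dots+h^{n-1}$ of degree $r$,
where $0<2r<n$. Suppose that
\begin{equation}\label{prod}
P\;\equiv\;\prod_j(1-jh)^{m_j}\pmod{h^n},
\end{equation}
where the product is finite and the $j$ and $m_j$ are integers. Then $n$
is even and $r=1$.
\end{lemma}
\begin{proof}
The leading coefficient of $P$, and of each of its factors, is $\pm1$,
so reduction modulo a prime preserves their degrees.

Modulo $2$, the product in~(\ref{prod}) becomes $(1+h)^m$ for some
$m\in\ZZ$. Let $q$ be the power of $2$ with $r<q\leq2r$; thus $q<n$. In
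$\FF_2[h]/(h^q)$ we have $P=(1+h)^m$ and $(1+h)^q=1$, so there we may
take $0\leq m<q$. Both $P$ and $(1+h)^m$ then have degree less than $q$,
so they are equal in $\FF_2[h]$. Consequently every nonconstant factor
of $P$ in $\ZZ[h]$ takes an even value at $h=1$.

Write $n=Ns$, with $N$ a power of $2$ and $s$ odd. Then
$$1+h+\dots+h^{n-1}\;=\;
(1+h+\dots+h^{N-1})\,(1+h^N+\dots+h^{(s-1)N}).$$
The second factor takes the odd value $s$ at $h=1$, so it is relatively
prime to $P$. Hence
\begin{equation}\label{divides}
P\ \text{ divides }\ 1+h+\dots+h^{N-1}.
\end{equation}
Since $r>0$, we have $N>1$, so $n$ is even.

Now suppose $r\geq2$, so that $n\geq2r+1\geq r+3$. Modulo $3$, the
product in~(\ref{prod}) becomes $(1-h)^a(1+h)^b$ for some $a,b\in\ZZ$.
Differentiating, we get in $\FF_3[h]$
$$(1-h^2)\,P'\;\equiv\;\bigl(b(1-h)-a(1+h)\bigr)\,P\pmod{h^{n-1}}.$$
Both sides have degree at most $r+1<n-1$, so they are equal. Hence every
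simple root of $P$ in $\overline{\FF}_3$ is $\pm1$. But
by~(\ref{divides}), since $3$ does not divide $N$, all $r$ roots of $P$
in $\overline{\FF}_3$ are simple and different from $1$. So $r\leq1$, a
contradiction.
\end{proof}

\section{The general result.}\label{general}

\begin{theorem}\label{main}
Let $k$ be an integral domain of any characteristic, and suppose that
$\adj(X)=YZ$, where $Y$ and $Z$ are noninvertible $n\times n$ matrices
over $k[x_{ij}]$. Then $n$ is even, and one of the exponents in
\textnormal{(\ref{dets})} is $1$; that is, $d=1$ or $d=n-2$.
\end{theorem}
\begin{proof}
We saw in \S\ref{intro} that $d,e>0$, and that we may then replace $k$
by an algebraically closed field containing it. Take $E$ and $F$ as in
Corollary~\ref{EF}, write $[E]=\sum_jm_jL^j$, and put
$G=\prod_j(1-jh)^{m_j}$. Then $[F]=n-L-\sum_jm_jL^j$, and the series
that Lemma~\ref{deg} attaches to this expression is $(1-h)^{-1}G^{-1}$.

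By that lemma, these two series are congruent modulo $h^n$ to
polynomials $P,Q\in\ZZ[h]$ of degrees at most $d$ and $e$ respectively.
The product $PQ$ has degree at most $n-1$ and is congruent to
$(1-h)^{-1}$ modulo $h^n$. Therefore
$$PQ\;=\;1+h+\dots+h^{n-1},$$
and the degrees of $P$ and $Q$ are exactly $d$ and $e$. The smaller
degree $r$ satisfies $0<2r\leq n-1$, so Lemma~\ref{arith} shows that $n$
is even and $r=1$.
\end{proof}

\section{Remarks and further questions.}\label{questions}

The argument above also reproves the topological result that it
replaces. The topological $K$-ring of $\mathbb{CP}^{n-1}$ is again given
by~(\ref{K}) \cite[\S2.3]{H}, and Lemma~\ref{deg} holds there with the
same proof. A complex subbundle of the tangent bundle
$\operatorname{Hom}(\ell,\ell^\perp)$, tensored with $\ell$, is a
subbundle of $\ell^\perp$, and so yields bundles as in
Corollary~\ref{EF}. Hence a proper nonzero subbundle can exist only if
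$n$ is even and its rank is $1$ or $n-2$.

The obstacle to positive characteristic noted in \cite{B} is that the
section $\ell\mapsto(\ell,\ell^\perp)$ of $J\to\PP^{n-1}$ is not
algebraic. We have had no need of a section, because the projection
already induces an isomorphism of Grothendieck rings.

Bergman also asks for all maximal factorizations of $\det(X)\,I$, and
for analogs of his theorem with $\adj$ replaced by other exterior
powers. Can the latter question be approached as above, using
idempotents of higher rank?

\section{Acknowledgements}

Lemma~\ref{rk} and Corollary~\ref{EF} are a shortened form of
\cite[\S2]{B}. The variety $J$ is Jouanolou's affine substitute for
projective space \cite{J}. The operation $\gamma$ is, up to sign,
Grothendieck's, and its vanishing above the rank was used to prove
nonexistence theorems by Atiyah \cite{A}. Lemma~\ref{deg} is the
vanishing of Chern classes above the rank, proved without introducing
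them.

The plan of factoring $1+h+\dots+h^{n-1}$ into Chern polynomials and
excluding the factors by integrality conditions belongs to the earlier
work \cite{GHS,CR}. As I recall it, \cite{CR} does this by applying the
Schwarzenberger conditions to the complex roots of a factor.
Lemma~\ref{arith} uses two congruences instead, in the manner of the
classical calculations with Stiefel--Whitney classes and Wu's formulas.
I have not had the full texts of \cite{GHS,CR} at hand, and claim no
priority for either congruence.

\end{document}
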